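\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\title{Short proofs of the probabilistic bounds on the $k$-Traveling
Salesman Problem and the Traveling Repairman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ random points in the plane, the $k$-traveling salesman problem
($k$-TSP) asks for the shortest path through $k$ of them, and the traveling
repairman problem (TRP) asks for the service order with the least total waiting
time. Blanchard, Jacquillat and Jaillet determined both expected optima up to
constant factors. We give short, independent proofs of their two theorems. For
the $k$-TSP, an estimate on random points of a circle gives the upper bound for
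all $k$ at once. For the TRP, the lower bound comes from a one-line inequality
between latency and nearest-neighbor distances, and needs no partition of the
plane or of the tour. The TRP theorem is proved for every compactly supported
distribution. The $k$-TSP upper bound, as originally stated, fails on thin
regions. We prove it on every compact region of positive area, with a correction
term that vanishes as $n$ grows, uniformly in $k$.
\end{abstract}

\section{Introduction}

This paper revisits two variants of the traveling salesman problem (TSP) on $n$
independent random points in the plane. In the $k$-traveling salesman problem
($k$-TSP), the server picks $k$ of the points and pays the distance needed to
visit them. In the traveling repairman problem (TRP), or minimum latency problem,
the server visits every point and pays the sum of the arrival times. Both
objectives reward going where points are concentrated: the first through the
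choice of customers, the second through the order of service.

Blanchard, Jacquillat and Jaillet \cite{BJJ} quantified these rewards in two main
theorems. For uniform points, the expected $k$-TSP length has order
$(k-1)/n^{\frac12(1+\frac1{k-1})}$. For points with density $f$, the expected TRP
objective has order $n\sqrt n$ times an explicit integral of $f$. Our aim is to
prove both theorems with as little machinery as possible. Apart from textbook
probability and measure theory, everything we use is proved below.

\subsection{Related work}

Beardwood, Halton and Hammersley \cite{BHH} showed that the optimal TSP length is
asymptotic to a constant times $\sqrt n\int\sqrt f$. The order $\sqrt n$ alone
follows from two older devices: nearest-neighbor distances for the lower bound
\cite{Marks}, and a sweep along parallel strips for the upper bound \cite{Few}.
We use both.

For the $k$-TSP, Aldous and Krikun \cite{AK} proved a limit theorem for cycles
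through a fixed proportion of the points. Their lower bound applies a Laplace
transform to the expected number of paths, as is standard for branching random
walks. The lower bound of \cite{BJJ} counts paths through an exact simplex
integral. Ours is this same count in Laplace form, finished by Jensen's
inequality. The upper bound of \cite{BJJ} treats $k\le n^{1/3}$ and
$k\ge n^{1/3}$ separately. The first case looks for a crowded cell in grids of
varying mesh, using a correlation inequality for multinomials, and the second
invokes the theorem of \cite{BHH}. We reduce instead to the smallest higher-order
spacing on a circle. Such spacings have a large literature (e.g.,
\cite{Cressie,Roos}), and the independence property of order statistics that we
use is classical \cite{Renyi}.

For the TRP, the lower bound of \cite{BJJ} cuts an optimal tour along a grid,
discards a margin around the grid lines, applies a $k$-TSP tail estimate to the
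pieces, and reorders them. An approximation lemma and a coupling then pass from
piecewise-constant densities to general ones. The companion report \cite{BJJ2}
follows the same plan for powers of the latency. Carlsson and Peng \cite{CP} also
study continuous approximations of this objective; we have consulted only a
summary of their report. Our lower bound has precedents elsewhere. Bertsimas and
van Ryzin \cite{BvR} use nearest-neighbor distances in a dynamic repairman model,
and sorted edge lengths serve as lower bounds in computational work on the TRP
\cite{SSGB}. Our inequality \eqref{eq:pairs} is Smith's
shortest-processing-time rule \cite{Smith}, written as a sum over pairs. For the
upper bound we keep the tour of \cite{BJJ} and shorten its analysis.

\subsection{Contributions and outline}

The paper contributes the following.
\begin{itemize}
\item[--] We prove the $k$-TSP estimate \cite[Theorem~2]{BJJ} without case
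distinctions or tail bounds (Section~\ref{sec:ktsp}). We also show that its upper
bound needs a correction for the shape of the region, and we supply one.
\item[--] We prove the TRP estimate \cite[Theorem~3]{BJJ} with constants
$1/(2\sqrt2)$ and $2$ (Section~\ref{sec:trp}). The proof uses neither the $k$-TSP
nor any concentration inequality, and it dispenses with Lemmas~3--7 of
\cite{BJJ}. Unbounded densities and singular parts need no separate treatment.
\end{itemize}
Section~\ref{sec:setup} fixes the notation and explains the two main ideas.

\section{Setup and overview of results}\label{sec:setup}

\subsection{Setup and preliminaries}

Let $X_1,\dots,X_n$ be independent points with law $\mu$ on a compact set
$\cK\subset\R^2$, and let $f$ be the density of the absolutely continuous part of
$\mu$. Coinciding points are counted with multiplicity. The two optimal values
are
\[
l_{TSP}(k,n)=\min\sum_{i=1}^{k-1}|x_{i+1}-x_i|,
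\qquad
l_{TRP}=\min\sum_{i=1}^{n-1}(n-i)\,|x_{i+1}-x_i|.
\]
The first minimum is over ordered choices of $k$ of the points, and the second is
over orderings of all $n$ points. The second sum is the total of the
\emph{latencies}, the distances traveled before each point is reached.

We will use Lebesgue's differentiation theorem for measures
\cite[Theorem~3.22]{Folland}: for Lebesgue-almost every $x$,
\begin{equation}\label{eq:lebesgue}
\mu(E)/\operatorname{area}(E)\longrightarrow f(x)
\end{equation}
along discs or squares $E$ that contain $x$ and whose diameters tend to $0$.

Both upper bounds rely on the strip construction. Call a closed polygonal curve
an \emph{$h$-sweep} of a set if it passes within $h/2$ of every point of the set.
The curve may cross itself or leave the set. Parametrize it by arc length, and
define the \emph{position} of a point as the first parameter at which the curve
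is closest to that point. Suppose that $k$ points of the set have their positions
in an arc of length $\ell$. By the triangle inequality, visiting them in their
order along the arc gives a path of length at most
\begin{equation}\label{eq:follow}
\ell+(k-1)h.
\end{equation}

\begin{lemma}\label{lem:sweep}
\textup{(i)} For every $h>0$, a square of side $s$ has an $h$-sweep of length at
most $s^2/h+4s$. Any $N$ points of the square lie on a path of length at most
$2s\sqrt N+4s$.

\textup{(ii)} If $\cK$ is compact with area $A>0$, there is a constant
$\sigma_\cK$ such that, for every $h>0$, $\cK$ has an $h$-sweep of length at most
$2A/h+\sigma_\cK\sqrt A$. For a square, $\sigma_\cK=4$ works.
\end{lemma}

\begin{proof}
(i) Cut the square into $\lceil s/h\rceil$ equal horizontal strips and follow
their midlines in alternating directions. The midlines have total length at most
$s^2/h+s$. Linking them costs at most $s$, and closing the curve at most $2s$.
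For the second claim, use \eqref{eq:follow} with $h=s/\sqrt N$.

(ii) Cover $\cK$ by open squares of total area at most $2A$. By compactness,
finitely many suffice. Join their sweeps in a cycle. The links and the terms $4s$
add up to a length bounded independently of $h$.
\end{proof}

\subsection{Main results}

Theorem~\ref{thm:ktsp} gives the order of the $k$-TSP length. Its upper bound
uses a sweep to place the sample on a circle, which we cut into blocks of $k$
consecutive points. We select the block whose points occupy the smallest
\emph{fraction} of its length. This choice is independent of the block lengths,
so its analysis only requires the mean of a minimum of uniform variables.

Theorem~\ref{thm:trp} gives the order of the TRP objective and its dependence on
$f$. Its lower bound charges latency to \emph{pairs} of customers: whichever of
the two is served second must wait while the server leaves the other. This charge
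is at least the smaller of their two nearest-neighbor distances, whatever the
tour. The double integral in the theorem is, up to a constant factor, the
rescaled mean of this minimum.

\section{The $k$-Traveling Salesman Problem}\label{sec:ktsp}

For $2\le k\le n$, set
\[
u=n^{-\frac12\left(1+\frac1{k-1}\right)},
\qquad\text{so that}\qquad u^{2(k-1)}=n^{-k}
\quad\text{and}\quad u\le 1/\sqrt n.
\]
In a unit square, $u$ turns out to be the order of the mean edge length of an
optimal path.

\begin{theorem}\label{thm:ktsp}
Let the points be uniform on a compact set $\cK$ of area $A>0$. For all
$2\le k\le n$,
\[
\frac1e\sqrt{\frac2\pi}\,(k-1)\,u\sqrt A
\;\le\;\E[l_{TSP}(k,n)]\;\le\;
\Big(6+\frac{4\sigma_\cK}{\sqrt n}\Big)(k-1)\,u\sqrt A .
\]
In particular, the factor in large parentheses is at most $18$ for all $n$ when
$\cK$ is a square, and at most $7$ for every $\cK$ once $n\ge16\sigma_\cK^2$.
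\end{theorem}

In \cite[Theorem~2]{BJJ}, the upper bound is stated with one universal constant
for all $\cK$, $k$ and $n$. Read literally, this is false. Take
$\cK=[0,1]\times[0,\varepsilon]$ and fix any $k$ and $n$. Projecting on the first
coordinate bounds $\E[l_{TSP}(k,n)]$ below by a positive number independent of
$\varepsilon$ (by $1/3$ when $k=n=2$), whereas $\sqrt A\to0$ as
$\varepsilon\to0$. So either the constant must depend on $\cK$, or $n$ must be
large in terms of $\cK$. Theorem~\ref{thm:ktsp} proves the statement under both
readings, for the whole range of $k$.

\subsection{Lower bound on the $k$-TSP}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:ktsp}]
For $\lambda>0$ and $x\in\R^2$,
\[
\E\big[e^{-\lambda|X_1-x|}\big]\le\frac1A\int_{\R^2}e^{-\lambda|z|}\,dz
=\frac{2\pi}{A\lambda^2}.
\]
Bound $e^{-\lambda l_{TSP}(k,n)}$ by the sum of $e^{-\lambda\cdot\text{length}}$
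over the at most $n^k$ candidate paths. In each term, integrate out the points
one at a time, starting from the last. With Jensen's inequality, this gives
\[
e^{-\lambda\E[l_{TSP}(k,n)]}\le\E\big[e^{-\lambda l_{TSP}(k,n)}\big]
\le n^k\Big(\frac{2\pi}{A\lambda^2}\Big)^{k-1}
=\Big(\frac{2\pi}{Au^2\lambda^2}\Big)^{k-1}.
\]
For $\lambda=e\sqrt{2\pi}/(u\sqrt A)$, the right side equals $e^{-2(k-1)}$. Hence
$\E[l_{TSP}(k,n)]\ge2(k-1)/\lambda$, which is the claim.
\end{proof}

\subsection{Upper bound on the $k$-TSP}

We first treat the one-dimensional problem.

\begin{lemma}\label{lem:circle}
Draw $n$ independent points from any one distribution on a circle of length $L$.
For $2\le k\le n$, the shortest arc containing $k$ of them has expected length at
most $L\,(k/n)^{1+\frac1{k-1}}$.
\end{lemma}

\begin{proof}
Start with uniform points on $\R/\mathbb Z$. They can be written as
$U+T_0,\dots,U+T_{n-1}$ modulo $1$, where $U$ is uniform on $[0,1)$, $T_0=0$, and
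$T_1<\dots<T_{n-1}$ is a sorted uniform sample of $[0,1]$ independent of $U$. Put
$T_n=1$ and $M=\lfloor n/k\rfloor$. For $1\le j\le M$, the block
$[T_{(j-1)k},T_{jk}]$ has a length $\Delta_j$ with mean $k/n$.

The joint density of $T_1,\dots,T_{n-1}$ is constant. So, given the endpoints of
all blocks, the $k-1$ interior points of each block form a sorted uniform sample
of that block, independently across blocks. The maximum of $k-1$ independent
uniform variables on $[0,1]$ has distribution function $t^{k-1}$. Hence the first
$k$ points of block $j$ span a length
\[
T_{jk-1}-T_{(j-1)k}=\Delta_jV_j^{1/(k-1)},
\]
where $V_1,\dots,V_M$ are independent, uniform on $[0,1]$, and independent of
$(\Delta_1,\dots,\Delta_M)$. Let $J$ minimize $V_j$, and put
$[a,b]=[T_{(J-1)k},T_{Jk-1}]$. We have $\E[V_J]=1/(M+1)\le k/n$, so independence
and Jensen's inequality give
\[
\E[b-a]=\frac kn\,\E\big[V_J^{1/(k-1)}\big]
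\le\Big(\frac kn\Big)^{1+\frac1{k-1}}.
\]

For a general distribution, let $q:[0,1)\to[0,L]$ be its quantile function,
extended to a nondecreasing function on $\R$ by $q(t+1)=q(t)+L$. Realize the
sample as the points $q(U+T_i)$ modulo $L$. The arc from $q(U+a)$ to $q(U+b)$
contains $k$ of them. Since $q(t)-Lt$ has period $1$ and $U$ is uniform and
independent of $(a,b)$, this arc has expected length $L\,\E[b-a]$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:ktsp}]
Take the $h$-sweep of Lemma~\ref{lem:sweep}(ii), and apply
Lemma~\ref{lem:circle} to the positions of $X_1,\dots,X_n$. Since $k\le2(k-1)$ and
$k^{1/(k-1)}\le2$, we have $(k/n)^{1+\frac1{k-1}}\le4(k-1)u^2$. By
\eqref{eq:follow},
\[
\E[l_{TSP}(k,n)]\le4(k-1)u^2\Big(\frac{2A}h+\sigma_\cK\sqrt A\Big)+(k-1)h.
\]
For $h=3u\sqrt A$, the right side equals
$(\frac83+4\sigma_\cK u+3)(k-1)u\sqrt A$. Now use $u\le1/\sqrt n$.
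\end{proof}

The bound is achieved by an a priori algorithm: fix the sweep before seeing the
sample, and serve the $k$ consecutive points that span the shortest arc.

\section{The Traveling Repairman Problem}\label{sec:trp}

Near $x$, neighboring points are about $1/\sqrt{nf(x)}$ apart. If dense zones are
served first, each such step delays the customers in all sparser zones. Adding up
these delays suggests the following result, which is \cite[Theorem~3]{BJJ} with
explicit constants.

\begin{theorem}\label{thm:trp}
Let $\mu$ be any distribution on a compact set $\cK\subset\R^2$, and let $f$ be
the density of its absolutely continuous part. Set
\[
g_f(x,y)=f(y)\Big(\one_{f(y)<f(x)}+\tfrac12\one_{f(y)=f(x)}\Big)\sqrt{f(x)},
\qquad I=\iint_{\cK^2}g_f(x,y)\,dx\,dy.
\]
Then
\[
\frac{I}{2\sqrt2}\le\liminf_{n\to\infty}\frac{\E[l_{TRP}]}{n\sqrt n}
\le\limsup_{n\to\infty}\frac{\E[l_{TRP}]}{n\sqrt n}\le2I.
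\]
\end{theorem}

The indicators in $g_f$ disappear when we symmetrize. For $a,b\ge0$, define the
continuous function $G(a,b)=\min(a,b)\sqrt{\max(a,b)}$. Then
$g_f(x,y)+g_f(y,x)=G(f(x),f(y))$, including when $f(x)=f(y)$. Therefore
\begin{equation}\label{eq:sym}
\iint G(f(x),f(y))\,dx\,dy=2I.
\end{equation}

\subsection{Lower bound on the TRP}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:trp}]
Let $d(X_i)=\min_{j\ne i}|X_j-X_i|$. Every service order $x_1,\dots,x_n$
satisfies
\begin{equation}\label{eq:pairs}
\sum_{i=1}^{n-1}(n-i)|x_{i+1}-x_i|=\sum_{i<j}|x_{i+1}-x_i|
\ge\sum_{i<j}\min\big(d(x_i),d(x_j)\big).
\end{equation}
The last sum does not depend on the order. Thus
$\E[l_{TRP}]\ge\binom n2\E[Z_n]$, where $Z_n=\min(d(X_1),d(X_2))$.

Fix $t>0$, put $r=t/\sqrt n$, and write $B(x,r)$ for the closed disc. Given
$X_1=x$ and $X_2=y$, the event $\sqrt n\,Z_n>t$ has probability
\[
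P_n(x,y,t)=\one_{|x-y|>r}\,\Big(1-\mu\big(B(x,r)\cup B(y,r)\big)\Big)^{n-2}.
\]
If $x\ne y$, the two discs are disjoint for large $n$. If moreover
\eqref{eq:lebesgue} holds at $x$ and $y$, then
$P_n(x,y,t)\to e^{-\pi t^2(f(x)+f(y))}$. Now $\sqrt n\,\E[Z_n]$ is the integral
of $P_n$ against $dt\,\mu(dx)\,\mu(dy)$, and $\mu(dx)\ge f(x)\,dx$. By Fatou's
lemma, with $x$ and $y$ ranging over $\{f>0\}$,
\begin{align*}
\liminf_{n\to\infty}\sqrt n\,\E[Z_n]
&\ge\iint f(x)f(y)\int_0^\infty e^{-\pi t^2(f(x)+f(y))}\,dt\,dx\,dy\\
&=\iint\frac{f(x)f(y)}{2\sqrt{f(x)+f(y)}}\,dx\,dy\;\ge\;\frac I{\sqrt2}.
\end{align*}
The last step uses $ab/\sqrt{a+b}\ge G(a,b)/\sqrt2$ and \eqref{eq:sym}. Since
$\binom n2\sim n^2/2$, the bound follows.
\end{proof}

\subsection{Upper bound on the TRP}

As in \cite{BJJ}, we serve the cells of a grid from the most likely to the least
likely.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:trp}]
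Enclose $\cK$ in a half-open square $S$ of side $D$. Partition $S$ into $m^2$
half-open squares $Q_i$ of side $s=D/m$, numbered so that $p_i=\mu(Q_i)$ is
nonincreasing. Let $N_i$ count the points in $Q_i$. Serve the cells in this
order, using the path of Lemma~\ref{lem:sweep}(i) in each. Serving $Q_i$ and
moving to the next nonempty cell takes length at most $2s\sqrt{N_i}+6D$. A point
of $Q_j$ waits only for the cells $Q_i$ with $i\le j$, so
\[
l_{TRP}\le2s\sum_{i\le j}N_j\sqrt{N_i}+6Dm^2n.
\]
Keep $m$ fixed. The ratios $N_i/n$ lie in $[0,1]$ and tend to $p_i$ almost
surely. By bounded convergence,
\begin{align*}
\limsup_{n\to\infty}\frac{\E[l_{TRP}]}{n\sqrt n}
\le2s\sum_{i\le j}p_j\sqrt{p_i}
&=s\sum_{i,j}G(p_i,p_j)+s\sum_ip_i^{3/2}\\
&\le\iint_{S^2}G(f_m(x),f_m(y))\,dx\,dy+\frac Dm .
\end{align*}
Here $f_m$ is the probability density equal to $p_i/s^2$ on $Q_i$, and we used
$s\,G(p_i,p_j)=s^4\,G(p_i/s^2,p_j/s^2)$.

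Now let $m\to\infty$. By \eqref{eq:lebesgue} and the continuity of $G$, the
integrand tends to $G(f(x),f(y))$ almost everywhere. Since $G(a,b)^{4/3}\le ab$,
its norm in $L^{4/3}(S^2)$ is at most $1$. The integrands are therefore uniformly
integrable on $S^2$, which has finite measure. By Vitali's convergence theorem
and \eqref{eq:sym}, their integrals tend to $2I$.
\end{proof}

\section{Conclusion}

The two main estimates of \cite{BJJ} follow from classical TSP tools and two
observations. For the $k$-TSP, selecting a block by its relative span captures
the gain $n^{-1/(2(k-1))}$ without a large-deviation estimate. For the TRP,
writing latency as a sum over pairs removes the service order from the lower
bound, and the same symmetry makes the limiting integrand continuous. We have not
optimized the constants. Nearest-neighbor distances ignore the requirement that
the edges form a path, so we do not expect this approach to identify a sharp
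constant for the TRP.

\end{document}
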